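\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cl}{cl}

\title{A square-root bound for the Ramsey variant of the Brown--Erd\H{o}s--S\'os conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brown--Erd\H{o}s--S\'os conjecture predicts that a large linear $r$-graph whose edges cover a positive proportion of all vertex pairs has $k$ edges on at most $(r-2)k+3$ vertices. Shapira and Tyomkyn proved its $c$-colour Ramsey relaxation for $r\geq r_0(c)$, and the best known bound, which follows from a theorem of Gishboliner and Solymosi, is $r_0(c)\leq c+2$. We prove that $r_0(c)=O(\sqrt c)$. More generally, we lower the proportion of pairs known to force these configurations from about $1/r$ to $5/(r(r-1))$, and show that this proportion forces $\Omega(n^3)$ of them. For $k=4$ the counting statement is best possible up to a polylogarithmic factor in $r$. We also show that every $3$-colouring of a large Steiner triple system has a monochromatic $(7,4)$-configuration, a case left open by Shapira and Tyomkyn.
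\end{abstract}

\section{Introduction}\label{sec:intro}

Three questions are traditionally asked about a small configuration in extremal combinatorics: which density forces it to appear, how many copies are then forced, and whether it survives in one of the classes of a colouring. For cliques in graphs these lead to Tur\'an's theorem, to supersaturation and to Ramsey's theorem. In this paper we study all three for the configurations of Brown, Erd\H{o}s and S\'os~\cite{BES}.

An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{linear} if any two of its edges share at most one vertex. The \emph{linear density} of a linear $r$-graph with $n$ vertices and $m$ edges is $m\binom r2/\binom n2$, the proportion of pairs that are covered by an edge. When it equals $1$ we speak of a \emph{complete} linear $r$-graph. A \emph{$(v,k)$-configuration} is a set of $k$ edges whose union has at most $v$ vertices. The Brown--Erd\H{o}s--S\'os conjecture (BESC) asserts that for all $r,k\geq 3$ and $\delta>0$, every sufficiently large linear $r$-graph of linear density at least $\delta$ has an $((r-2)k+3,k)$-configuration. The case $k=3$ follows from the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RSz}, and every case with $k\geq4$ is open. We refer to~\cite{SS,CGLS,JMMS} for results in which the configuration may use more vertices.

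Conlon and Nenadov (see~\cite{ST}) proposed the following weakening of the BESC.

\begin{problem}[Conlon, Nenadov]\label{p:CN}
Show that for all $r,k\geq3$ and $c\geq2$, every $c$-colouring of the edges of a sufficiently large complete linear $r$-graph has a monochromatic $((r-2)k+3,k)$-configuration.
\end{problem}

Shapira and Tyomkyn~\cite{ST} solved Problem~\ref{p:CN} for all $k$ when $r$ is at least some $r_0(c)$, and showed that one can take $r_0(2)=4$. Using their bowtie graph, Keevash and Long~\cite{KL} proved the BESC for $r$ large in terms of $\delta$, and Santos and Tyomkyn~\cite{SaT} proved it for $r=3$ and $\delta>4/5$. The strongest result of this kind is due to Gishboliner and Solymosi~\cite{GS}, who showed that the conclusion of the BESC holds whenever
\begin{equation}\label{eq:GS}
\delta>\frac{r-1}{r}\cdot\frac{k-2}{(r-2)(k-2)+1}\;.
\end{equation}
The right-hand side is of order $1/r$ for every $k$, and applying~\eqref{eq:GS} to the largest colour class gives $r_0(c)\leq c+2$. Our main result replaces this linear bound by $r_0(c)\leq\lceil\sqrt{5c}\,\rceil+1$.

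\begin{theorem}\label{thm:ramsey}
Let $c\geq2$ and $r,k\geq3$ be integers with $r(r-1)\geq5c$. There exists $n_0=n_0(r,k)$ such that in any $c$-colouring of a complete linear $r$-graph on $n\geq n_0$ vertices, some colour class has an $((r-2)k+3,k)$-configuration.
\end{theorem}

The condition $r(r-1)\geq 5c$ is weaker than $r\geq c+2$ for every $c\geq4$. We deduce Theorem~\ref{thm:ramsey} from a density theorem, which also counts the configurations. Put
$$\delta_{r,k}:=\frac1{r(r-1)}\left(5-\frac8{k-1}\right).$$

\begin{theorem}\label{thm:density}
For all $r,k\geq3$ and $\eps>0$ there exist $\gamma>0$ and $n_0$ such that every linear $r$-graph on $n\geq n_0$ vertices with linear density at least $\delta_{r,k}+\eps$ has at least $\gamma n^3$ distinct $((r-2)k+3,k)$-configurations.
\end{theorem}

Besides gaining a factor of order $r$, this improves on~\eqref{eq:GS} for all $r\geq5$ and $k\geq4$, as well as for $r=4$ and $4\leq k\leq12$. One might hope to continue in this way and replace $r^{-2}$ by ever smaller functions. Indeed, for $k=3$ the triangle removal lemma gives $\Omega(n^3)$ configurations at every positive density. We show that already for $k=4$ the exponent $2$ in Theorem~\ref{thm:density} cannot be increased.

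\begin{theorem}\label{thm:sharp}
There is an absolute constant $a>0$ such that for all $r\geq3$ and $\gamma>0$ there exist, for arbitrarily large $n$, linear $r$-graphs on $n$ vertices with linear density at least $a/(r^2\log^8r)$ and with fewer than $\gamma n^3$ distinct $(4r-5,4)$-configurations.
\end{theorem}

Theorem~\ref{thm:sharp} does not contradict the BESC, which asks for a single configuration. It does show that no proof of the BESC, even of the $(7,4)$-case, can deliver $\Omega(n^3)$ of them.

Finally, we settle the case $(c,r,k)=(3,3,4)$ of Problem~\ref{p:CN}, which was singled out as open in~\cite{ST}. On the way we lower the density known to force a $(7,4)$-configuration, which was $4/7$ in~\cite{SaT} and $4/9$ in~\cite{GS}.

\begin{theorem}\label{thm:334}
A linear $3$-graph on $n$ vertices with no $(7,4)$-configuration has linear density at most $1/3+o(1)$. Moreover, every $3$-colouring of a sufficiently large complete linear $3$-graph has a monochromatic $(7,4)$-configuration.
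\end{theorem}

Problem~\ref{p:CN} remains open in general. In particular, we do not resolve it for $c=2$, $r=3$ and all $k$, and for $r\in\{3,4\}$ and large $k$ the bound~\eqref{eq:GS} is better than ours.

\subsection{Proof and paper overview}

As in~\cite{ST}, we compare the number of triangles of edges with the number of bowties, that is, of intersecting pairs of edges. The proof of Theorem~\ref{thm:density} rests on two new estimates for an $r$-graph with few configurations. The first says that an average bowtie lies in fewer than three triangles, whereas the bound in~\cite{ST} grows linearly with $r$.

The second is a lower bound on the number of triangles. Let $T$ be a random edge and $z$ a random vertex. The number of neighbours of $z$ in $T$ has mean at least about $r\delta$. Its second moment consists of a term counting triangles and a diagonal term equal to the mean, so the Cauchy--Schwarz inequality says nothing when $\delta<1/r$. We therefore first average the adjacency matrix over a regular partition. This preserves the mean and the triangle term, but the diagonal term is now controlled by codegrees instead of degrees. When there are few configurations, the codegrees are smaller than the degrees by a factor of order $r$, and this is the factor we gain.

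Section~\ref{sec:prelim} contains the preliminaries, and Theorems~\ref{thm:ramsey} and~\ref{thm:density} are proved in Section~\ref{sec:main}. In Section~\ref{sec:334} we sharpen the bound on the diagonal term for $(r,k)=(3,4)$ and prove Theorem~\ref{thm:334}. The construction for Theorem~\ref{thm:sharp} is given, with its own overview, in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on the edges of an $r$-graph are called \emph{hyperedges}. For a set $\F$ of hyperedges, $V(\F)$ denotes their union. Let $\G$ be a linear $r$-graph with $m$ hyperedges on a set $V$ of $n$ vertices. Its \emph{underlying graph} $G$ joins two vertices if they lie in a common hyperedge. We write $A$ for the adjacency matrix of $G$, $\Gamma(x)$ for the neighbourhood of $x$ in $G$, and $d(x)$ for the number of hyperedges containing $x$. Thus $|\Gamma(x)|=(r-1)d(x)\leq n$. The quantity $Q:=\sum_xd(x)^2$ satisfies
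\begin{equation}\label{eq:Q}
\frac{r^2m^2}{n}\leq Q\leq\frac{rmn}{r-1}\;.
\end{equation}

A \emph{bowtie} is an unordered pair of intersecting hyperedges, and their common vertex is its \emph{centre}. There are at most $Q/2$ bowties. A \emph{triangle} is a set of three hyperedges which pairwise meet in three distinct vertices. A \emph{chord} of a bowtie is a hyperedge completing it to a triangle; a bowtie has at most $(r-1)^2$ chords. If $t$ is the number of triangles of $\G$, then
\begin{equation}\label{eq:triangles}
\sum_{x,y,z\in V}A(x,y)A(x,z)A(y,z)=6t+r(r-1)(r-2)m\;.
\end{equation}

\subsection{The auxiliary graphs}

The \emph{bowtie graph} $B$ of~\cite{ST} has the bowties of $\G$ as vertices, two of them being adjacent if their union is a triangle. We also need, for distinct $x,y\in V$, a bipartite graph $L(x,y)$. One of its classes consists of the hyperedges containing $x$ but not $y$, the other of those containing $y$ but not $x$, and hyperedges from different classes are adjacent if they intersect. The edges of $L(x,y)$ are thus bowties. By linearity their centres are distinct, and they are precisely the common neighbours of $x$ and $y$ that do not lie in a hyperedge with both.

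Fix $k\geq3$. The \emph{deficiency} of a set $\F$ of hyperedges is $\df(\F):=|V(\F)|-(r-2)|\F|$, so we are looking for $k$ hyperedges of deficiency at most $3$. A single hyperedge has deficiency $2$ and a bowtie has deficiency $3$. Adding to $\F$ a new hyperedge with exactly $j$ vertices in $V(\F)$ changes the deficiency by $2-j$.

Given a bowtie $b=\{T_1,T_2\}$, choose further hyperedges $T_3,T_4,\dots$ for as long as possible, each having at least two vertices in the union of the previous ones. The resulting set $\cl(b)$, the \emph{closure} of $b$, does not depend on the choices made. The deficiency does not increase during this process.

\begin{definition}
A bowtie $b$ is \emph{extendable} if it is contained in an $((r-2)k+3,k)$-configuration. It is \emph{free} if it is not extendable and $\df(\cl(b))=3$. We denote by $Y$ the number of bowties that are not free.
\end{definition}

\begin{proposition}\label{prop:free}
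Let $b$ be a free bowtie and let $x,y\in V$ be distinct.
\begin{enumerate}
\item[(1)] $|\cl(b)|\leq k-1$, and every $\F\subseteq\cl(b)$ with $|\F|\geq2$ has $\df(\F)\geq3$.
\item[(2)] No cycle of $L(x,y)$ has all its vertices in $\cl(b)$.
\item[(3)] If $b$ is an edge of $L(x,y)$, then its component in $L(x,y)$ is a tree on at most $k-1$ vertices.
\end{enumerate}
\end{proposition}
\begin{proof}
List $\cl(b)$ as $T_1,T_2,\dots$ as above. If the list had $k$ terms, then $\{T_1,\dots,T_k\}$ would show that $b$ is extendable. Since $\df(\cl(b))=3$, each $T_i$ with $i\geq3$ has exactly two vertices in the union of its predecessors. Now build $\F$ in the order of the list. Its first two hyperedges have deficiency at least $3$ by linearity, and no later one lowers the deficiency. This proves (1).

The $j$ hyperedges of a cycle of length $j$ in $L(x,y)$ span at most $2+(r-1)j-j$ vertices. Their deficiency is thus at most $2$, and (2) follows from (1).

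In (3) we have $x,y\in V(b)$. A hyperedge adjacent in $L(x,y)$ to some $S\in\cl(b)$ contains one of $x,y$ and a vertex of $S\setminus\{x,y\}$, so it belongs to $\cl(b)$. Hence the whole component lies in $\cl(b)$, and we apply (1) and (2).
\end{proof}

The next lemma shows that almost all bowties are free when configurations are rare. The idea of gluing dense pieces along a common hyperedge is taken from~\cite[Section 4]{ST}.

\begin{lemma}\label{lem:nonfree}
If $\G$ has $X$ distinct $((r-2)k+3,k)$-configurations, then $Y\leq\binom k2X+km$.
\end{lemma}
\begin{proof}
At most $\binom k2X$ bowties are extendable. Fix a hyperedge $T$, and let $\F$ be maximal subject to $T\in\F$, $|\F|<k$ and $\df(\F)\leq2$. It suffices to show that a non-extendable bowtie $b=\{T,S\}$ with $S\notin\F$ is free.

List $\cl(b)$ as $T_1=T,T_2=S,T_3,\dots$, and put $\C_i=\{T_1,\dots,T_i\}$. The sets $\F\cup\C_i$ with $i\geq2$ contain $b$ and have deficiency at most $3$. Their sizes start at $|\F|+1\leq k$ and grow by at most one at a time, so they are all less than $k$, as $b$ is not extendable. By the maximality of $\F$, all these sets have deficiency exactly $3$.

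We claim that $V(\C_i)\cap V(\F)=T$ and $\df(\C_i)=3$ for all $i\geq2$. For $i=2$ this holds because $\df(\F\cup\{S\})=3$ forces $|S\cap V(\F)|=1$. Assume it for $i$. The hyperedge $T_{i+1}$ has two vertices in $V(\C_i)$. If it belonged to $\F$, both would lie in $T$, contradicting linearity. So $T_{i+1}\notin\F\cup\C_i$, and since adding it to this set preserves the deficiency, it has no third vertex in $V(\F\cup\C_i)$. This gives the claim for $i+1$. In particular $\df(\cl(b))=3$.
\end{proof}

\subsection{Regularity}

For a real $V\times V$ matrix $E$ let
$$\|E\|_1=\frac1{n^2}\sum_{x,y}|E(x,y)|\quad\text{and}\quad\|E\|_\square=\frac1{n^2}\max_{f,g:V\to[-1,1]}\Big|\sum_{x,y}f(x)E(x,y)g(y)\Big|\;.$$
Given a partition of $V$, let $Z(x)$ be the part containing $x$, and let $W(x,y)$ be the average of $A$ over $Z(x)\times Z(y)$. We use the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS} in its matrix form.

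\begin{lemma}[\cite{AFKS}]\label{lem:reg}
For every $\eta>0$ there exists an integer $M=M(\eta)$ such that every graph on $n\geq M$ vertices has a partition into $s\leq M$ parts, each of size at least $n/(2s)$, for which
$$A-W=E_1+E_2,\quad\text{where}\quad\|E_1\|_1\leq\eta\quad\text{and}\quad\|E_2\|_\square\leq\eta/s^2\;.$$
In particular, $\|A-W\|_\square\leq2\eta$.
\end{lemma}

In the original formulation one obtains an equipartition and a much more regular refinement with nearly the same densities. Between distinct parts, $E_2$ is the difference of $A$ and its average over the refinement, and inside the parts it is zero. Only the bound on $\|A-W\|_\square$ is needed in Section~\ref{sec:main}.

\section{Density of the auxiliary graph}\label{sec:main}

\subsection{Main proof of Theorems~\ref{thm:ramsey} and~\ref{thm:density}}

The lemmas of this section and the next share the following assumptions.

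\medskip
\noindent
\textbf{Setup $S(r,k,\eta)$} [$r,k\geq3$ integers; $0<\eta<1$]. Let $M=M(\eta)$ and $n\geq M^2/\eta$. Let $\G$ be a linear $r$-graph on $n$ vertices with at most $\eta n^3/M^2$ distinct $((r-2)k+3,k)$-configurations. Apply Lemma~\ref{lem:reg} to its underlying graph. For vertices $x,z$ and a hyperedge $T$ put
$$N(T,z)=\sum_{x\in T}W(x,z),\qquad q(x)=\sum_{z\in V}W(x,z)^2,\qquad D=\sum_{x\in V}d(x)q(x)\;.$$
For a part $Z$, let $d_Z$ be the average of $d$ on $Z$, and let $q_Z$ be the common value of $q$ on $Z$.

\medskip
In this setup the constants implicit in $O(\cdot)$ depend only on $r$ and $k$. By Lemma~\ref{lem:nonfree},
\begin{equation}\label{eq:Y}
Y=O(\eta n^3/M^2)\;.
\end{equation}
We need three lemmas, whose proofs are postponed to the next subsection. The first computes two moments of $N$. Sums over $T,z$ run over all hyperedges and all vertices.

\begin{lemma}\label{lem:moments}
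In Setup $S(r,k,\eta)$ we have
$$\sum_{T,z}N(T,z)=(r-1)Q+O(\eta n^3)\quad\text{and}\quad\sum_{T,z}N(T,z)^2=6t+D+O(\eta n^3)\;.$$
\end{lemma}

The other two bound the terms of the second moment. The point is that the coefficients of $Q$ do not depend on $r$.

\begin{lemma}\label{lem:fewtriangles}
In Setup $S(r,k,\eta)$ we have $6t\leq\frac{3(k-3)}{k-1}Q+O(\eta n^3)$.
\end{lemma}

\begin{lemma}\label{lem:diagonal}
In Setup $S(r,k,\eta)$ we have $D\leq\frac{2(k-2)}{k-1}Q+O(\eta n^3)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\eta$ be sufficiently small in terms of $r,k,\eps$, and set $\gamma=\eta/M^2$ and $n_0=M^2/\eta$, where $M=M(\eta)$. A counterexample $\G$, of linear density $\delta\geq\delta_{r,k}+\eps$, satisfies Setup $S(r,k,\eta)$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:moments} and the two bounds in~\eqref{eq:Q} give
$$\sum_{T,z}N(T,z)^2\geq\frac{(r-1)^2Q^2}{mn}-O(\eta n^3)\geq\frac{r^2(r-1)^2m}{n^2}\,Q-O(\eta n^3)\geq r(r-1)\delta Q-O(\eta n^3)\;.$$
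On the other hand, by Lemmas~\ref{lem:moments}--\ref{lem:diagonal},
$$\sum_{T,z}N(T,z)^2\leq\frac{5k-13}{k-1}\,Q+O(\eta n^3)=r(r-1)\delta_{r,k}Q+O(\eta n^3)\;.$$
Hence $\eps Q=O(\eta n^3)$. But $\delta\geq\eps$ and~\eqref{eq:Q} imply $Q\geq\eps^2n^3/(4r^2)$, a contradiction for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Some colour class has linear density at least $1/c\geq5/(r(r-1))$. Apply Theorem~\ref{thm:density} to it with $\eps=8/((k-1)r(r-1))$.
\end{proof}

\subsection{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The first sum equals $\sum_{x,z}d(x)W(x,z)$. As $d(x)\leq n$ and $\|A-W\|_\square\leq2\eta$, it is within $2\eta n^3$ of $\sum_{x,z}d(x)A(x,z)=(r-1)Q$. By linearity, the second sum equals
$$D+\sum_{x,y,z}A(x,y)W(x,z)W(y,z)\;.$$
For each fixed $y$, replacing $W(x,z)$ by $A(x,z)$ changes the sum over $x,z$ by at most $2\eta n^2$. We then replace $W(y,z)$ by $A(y,z)$ in the same way, with $x$ fixed, and apply~\eqref{eq:triangles}.
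\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fewtriangles}]
The three bowties of a triangle lie in one component of $B$. Let $t(C)$ be the number of triangles belonging in this sense to the component $C$. The components with no free bowtie account for at most $r^2Y=O(\eta n^3)$ triangles. As $B$ has at most $Q/2$ vertices, it remains to prove that
\begin{equation}\label{eq:component}
t(C)\leq\frac{k-3}{k-1}|C|
\end{equation}
whenever $C$ contains a free bowtie $b$.

Order the bowties of $C$, starting with $b$, so that each later one is adjacent to an earlier one. Let $T_1,\dots,T_j$ be their hyperedges in order of first appearance. Each $T_i$ with $i\geq3$ is a chord of a bowtie formed by two of its predecessors. Consequently all $T_i$ lie in $\cl(b)$, and $j\leq k-1$. For $i\geq2$ let $P_i$ be the set of those $T_h$ with $h<i$ and $\{T_h,T_i\}\in C$. These sets are non-empty, $|P_2|=1$, and $\sum_i|P_i|=|C|$.

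Let $i\geq3$. By Proposition~\ref{prop:free}(1), $T_i$ meets $T_1\cup\dots\cup T_{i-1}$ in exactly two vertices, say $x$ and $y$. If $\{S,S',T_i\}$ is a triangle belonging to $C$ whose last hyperedge is $T_i$, then $S,S'\in P_i$, and they meet $T_i$ in $x$ and $y$, in some order. So $\{S,S'\}$ is an edge of $L(x,y)$ inside $P_i$. By Proposition~\ref{prop:free}(2) there are at most $|P_i|-1$ such edges. Summing over $i$ gives $t(C)\leq|C|-(j-1)$. Since $|C|\leq\binom j2\leq(k-1)(j-1)/2$, this implies~\eqref{eq:component}.
\end{proof}

The last proof begins with a component count similar to that of~\cite{GS}, applied to a pair of vertices in place of a hyperedge.

\begin{proof}[Proof of Lemma~\ref{lem:diagonal}]
Put $\kappa=(k-2)/(k-1)$. For $x\neq y$ let $w(x,y)$ be the number of edges of $L(x,y)$ that are not free bowties. Summing over ordered pairs, $\sum_{x\neq y}w(x,y)=2(r-1)^2Y$. By Proposition~\ref{prop:free}(3), the other edges of $L(x,y)$ lie in tree components with at most $k-1$ vertices, so there are at most $\kappa(d(x)+d(y))$ of them. Therefore
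\begin{equation}\label{eq:codegree}
|\Gamma(x)\cap\Gamma(y)|\leq\kappa(d(x)+d(y))+w(x,y)+r\;.
\end{equation}

Let $Z$ be a part. The rows of $W$ indexed by $Z$ are obtained by averaging the function $z\mapsto|\Gamma(z)\cap Z|/|Z|$ over each part. By convexity and~\eqref{eq:codegree},
$$q_Z\leq\sum_{z\in V}\frac{|\Gamma(z)\cap Z|^2}{|Z|^2}=\frac1{|Z|^2}\sum_{x,y\in Z}|\Gamma(x)\cap\Gamma(y)|\leq2\kappa d_Z+\frac{2r^2Y}{|Z|^2}+r+\frac n{|Z|}\;,$$
where the last term accounts for $x=y$. Using $|Z|\geq n/(2M)$ and~\eqref{eq:Y}, we get $q_Z\leq2\kappa d_Z+O(\eta n)$. The lemma follows, because
\begin{equation}\label{eq:D}
D=\sum_Z|Z|d_Zq_Z\quad\text{and}\quad\sum_Z|Z|d_Z^2\leq Q\;.\qedhere
\end{equation}
\end{proof}

\section{Triple systems with three colours}\label{sec:334}

In a linear $3$-graph, a bowtie with two of its chords is a $(7,4)$-configuration. If there is none, then $3t$ is at most the number of bowties, so
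\begin{equation}\label{eq:onechord}
6t\leq Q\;.
\end{equation}
The same observation improves the coefficient $4/3$ given by Lemma~\ref{lem:diagonal}.

\begin{lemma}\label{lem:diagonal3}
In Setup $S(3,4,\eta)$, if $\G$ has no $(7,4)$-configuration, then $D\leq Q+O(\sqrt\eta\,n^3)$.
\end{lemma}
\begin{proof}
For an ordered edge $(x,y)$ of $G$, let $x\circ y$ be the third vertex of the hyperedge containing it. For a part $Z$, write $W(Z,y)$ for the common value of $W(x,y)$, $x\in Z$. Define
$$\varphi(Z,y)=\frac{|\Gamma(y)\cap Z|}{|Z|}\quad\text{and}\quad\psi(x,y)=\frac{|\Gamma(y)\cap\Gamma(x\circ y)\cap Z(x)|}{|Z(x)|}\;.$$
We first show that
\begin{equation}\label{eq:approx}
\sum_{Z,y}|Z|\,|\varphi(Z,y)-W(Z,y)|\leq2\eta n^2,\qquad\sum_{(x,y)}|\psi(x,y)-W(x,y)W(x,x\circ y)|\leq6\eta n^2,
\end{equation}
the second sum being over ordered edges. The first sum is $\sum_{Z,y}|\sum_{x\in Z}(E_1+E_2)(x,y)|$, which is at most $\eta n^2+s\cdot\eta n^2/s^2$. For the second, write $z=x\circ y$. The difference inside the absolute value is the average, over $x'\in Z(x)$, of
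$$(A-W)(x',y)\,A(x',z)+W(x',y)\,(A-W)(x',z)\;.$$
Substitute $A-W=E_1+E_2$ in the first product. The total contribution of $E_1$ is at most $\eta n^2$. Since $(y,z)$ determines $x$, the contribution of $E_2$ from the edges with $x$ in a given part $Z$ is at most
$$\frac1{|Z|}\sum_{z\in V}\sum_{y\in V}\Big|\sum_{x'\in Z}E_2(x',y)A(x',z)\Big|\leq\frac{2s}n\cdot n\cdot\frac{\eta n^2}{s^2}=\frac{2\eta n^2}s\;.$$
So the first product contributes at most $3\eta n^2$. The same argument with $y$ and $z$ exchanged applies to the second product, as $(x,y)\mapsto(x,z)$ permutes the ordered edges. This proves~\eqref{eq:approx}.

Now fix $Z$ and $y$, and take distinct $x,x'\in\Gamma(y)\cap Z$. We cannot have both $x'\in\Gamma(x\circ y)$ and $x\in\Gamma(x'\circ y)$, since then the hyperedges through $x,y$ and through $x',y$ would form a bowtie with two chords. Counting ordered pairs $(x,x')$, including those with $x=x'$, we obtain
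\begin{equation}\label{eq:half}
\sum_{x\in\Gamma(y)\cap Z}\psi(x,y)\leq\tfrac12|Z|\varphi(Z,y)^2+1\;.
\end{equation}
Put
$$\sigma(Z,y)=\sum_{x\in\Gamma(y)\cap Z}W(Z,x\circ y)\quad\text{and}\quad\rho(Z,y)=\max\{\sigma(Z,y)-\tfrac12|Z|W(Z,y),\,0\}\;.$$
By~\eqref{eq:approx} and~\eqref{eq:half}, $\sum_{Z,y}W(Z,y)\rho(Z,y)=O(\eta n^2)$. Hence the pairs with $W(Z,y)\geq\sqrt\eta$ contribute $O(\sqrt\eta\,n^2)$ to $\sum_{Z,y}\rho(Z,y)$. So do the remaining pairs, by~\eqref{eq:approx} and the trivial bound $\rho(Z,y)\leq|Z|\varphi(Z,y)$. Finally,
$$\sum_y\sigma(Z,y)=\sum_{x\in Z}\sum_{z\in V}A(x,z)W(Z,z)=|Z|q_Z\quad\text{and}\quad\sum_yW(Z,y)=2d_Z\;,$$
so $|Z|q_Z\leq|Z|d_Z+\sum_y\rho(Z,y)$. Multiply by $d_Z\leq n$, sum over $Z$, and use~\eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:334}]
Consider a sequence of linear $3$-graphs without $(7,4)$-configurations, with $n\to\infty$. Let $\eta\to0$ so slowly that Setup $S(3,4,\eta)$ holds. By Lemmas~\ref{lem:moments} and~\ref{lem:diagonal3} and by~\eqref{eq:onechord}, we have $\sum_{T,z}N(T,z)=2Q+o(n^3)$ and $\sum_{T,z}N(T,z)^2\leq2Q+o(n^3)$. As $\sum_x(d(x)-3m/n)^2=Q-9m^2/n$, it follows that
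\begin{equation}\label{eq:stability}
\sum_{T,z}(N(T,z)-1)^2+2\sum_x\Big(d(x)-\frac{3m}n\Big)^2\leq mn\Big(1-\frac{18m}{n^2}\Big)+o(n^3)\;.
\end{equation}
The left-hand side is non-negative, so $m\leq(1/18+o(1))n^2$. This is the first assertion.

Suppose that the second assertion fails for arbitrarily large $n$. The above applies to each of the three colour classes, with its own partition. Together they have $n(n-1)/6$ hyperedges, so each has $m=(1/18+o(1))n^2$. Thus, by~\eqref{eq:stability} and Cauchy--Schwarz, each satisfies
\begin{equation}\label{eq:tight}
\sum_{T,z}|N(T,z)-1|=o(n^3)\quad\text{and}\quad\sum_x|d(x)-n/6|=o(n^2)\;.
\end{equation}
Let $U\subseteq V$; all error terms below are uniform in $U$. Sum the identity
$$\sum_{T\ni x}(N(T,z)-1)=\sum_yA(x,y)W(y,z)+d(x)(W(x,z)-1)$$
over $x,z\in U$. By~\eqref{eq:tight} the left-hand side becomes $o(n^3)$. On the right we may replace $d(x)$ by $n/6$, and then $W$ by $A$, at a cost of $o(n^3)$. Writing $A(U)=\sum_{x,z\in U}A(x,z)$ and indicating the colour by a subscript, we obtain
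$$\sum_y|\Gamma_i(y)\cap U|^2=\frac n6\big(|U|^2-A_i(U)\big)+o(n^3)\qquad(i=1,2,3)\;.$$
The three underlying graphs partition the complete graph. So the right-hand sides add up to $n|U|^2/3+o(n^3)$, while $\sum_i|\Gamma_i(y)\cap U|=|U\setminus\{y\}|$. Therefore
$$\sum_{i=1}^3\sum_y\big(|\Gamma_i(y)\cap U|-|U|/3\big)^2=o(n^3)\;,$$
which implies $A_1(U)=|U|^2/3+o(n^2)$. Take $U=\Gamma_1(x)$ and sum over $x$. By~\eqref{eq:triangles}, the first colour class has $6t=\frac43Q+o(n^3)$. This contradicts~\eqref{eq:onechord}, since $Q\geq(1/36-o(1))n^3$ by~\eqref{eq:Q}.
\end{proof}

\section{Dense hypergraphs with few configurations}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. Let us first describe the idea. We blow up a linear hypergraph $\F$, and give every new vertex a list of the hyperedges of $\F$ over which it may be used. To keep the density high, any \emph{two} lists in a new hyperedge should look independent. This leaves us free to forbid patterns involving \emph{three} lists, and every $(4r-5,4)$-configuration produces such a pattern, unless two of its hyperedges lie over the same hyperedge of $\F$. The exceptional case is rare when $\F$ is large. The idea is inspired by Furstenberg's example~\cite{Fu} of two non-commuting transformations for which double recurrence fails.

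We perform this operation twice. The first round costs a factor of order $r^2$ in density and leaves almost all bowties with $O(\log^2r)$ chords. The second round can then remove almost all configurations at a polylogarithmic cost.

\subsection{Lifts}

We use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]\label{thm:kahn}
For every $j$ and $\eps>0$ there exists $\alpha>0$ such that the following holds. Suppose that the hyperedges of a $j$-graph have non-negative weights, such that those containing any given vertex have total weight at most $1$, and those containing any two given vertices have total weight at most $\alpha$. Then there is a matching whose size is at least $1-\eps$ times the sum of all weights.
\end{theorem}

Let $\F$ be a linear $r$-graph. For a hyperedge $\ell$ and a vertex $P\in\ell$, let $\F(\ell,P)$ be the set of hyperedges other than $\ell$ that contain $P$. Let $\F(\ell)$ be the union of these $r$ disjoint sets.

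\begin{definition}
A random subset $R$ of $\F(\ell)$ is \emph{$\theta$-admissible} if, for any distinct $P,P'\in\ell$, the members of $\F(\ell,P)\cup\F(\ell,P')$ belong to $R$ independently, each with probability $\theta$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $\F$ be a linear $r$-graph of linear density $\delta>0$ on a set $V$, and let $0<\theta<1$. Suppose that every hyperedge $\ell$ has a $\theta$-admissible random set $R_\ell$. Then for all large $\nu$ there is a linear $r$-graph on $V\times[\nu]$, of linear density at least $\theta^2\delta/2$, with the following properties.
\begin{enumerate}
\item[(L1)] Every hyperedge $T$ lies over (that is, projects onto) a hyperedge of $\F$.
\item[(L2)] If $T$ lies over $\ell$, then there is a value $R(T)$, taken by $R_\ell$ with positive probability, such that every hyperedge meeting $T$ lies over $\ell$ or over a member of $R(T)$.
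\end{enumerate}
\end{lemma}
\begin{proof}
Here $\F$ and $\theta$ are fixed and $\nu\to\infty$. A \emph{list} at $P\in V$ is a set of hyperedges containing $P$. Let $\mu_P$ be the distribution on lists in which each such hyperedge is included independently with probability $\theta$. Assign lists to the vertices of $\{P\}\times[\nu]$ so that each list $\tau$ is used $\mu_P(\tau)\nu+O(1)$ times.

Fix $\ell=\{P_1,\dots,P_r\}$. Sample $R_\ell$, and then, independently for each $i$, choose $v_i$ uniformly among the vertices over $P_i$ with list $\{\ell\}\cup(R_\ell\cap\F(\ell,P_i))$. Let $i\neq j$, and let $u,u'$ be vertices over $P_i,P_j$ whose lists $\tau,\tau'$ contain $\ell$. By admissibility,
$$\Pr(v_i=u,\ v_j=u')=(1+o(1))\,\frac{\mu_{P_i}(\tau)/\theta}{\mu_{P_i}(\tau)\nu}\cdot\frac{\mu_{P_j}(\tau')/\theta}{\mu_{P_j}(\tau')\nu}=\frac{1+o(1)}{\theta^2\nu^2}\;.$$
All other pairs have probability zero, and any three given vertices are chosen with probability $O(\nu^{-3})$.

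Regard each possible outcome $\{v_1,\dots,v_r\}$ as the set of its $\binom r2$ pairs, and give it weight $(1-o(1))\theta^2\nu^2$ times its probability. For a suitable $o(1)$ term, every pair has total weight at most $1$, and two distinct pairs have joint weight $O(1/\nu)$. Theorem~\ref{thm:kahn} yields $(1-o(1))\theta^2\nu^2$ possible outcomes, no two of which share a pair. We take them as the hyperedges over $\ell$.

The resulting $r$-graph is linear because $\F$ is, and its linear density is $(1-o(1))\theta^2\delta(1-1/|V|)\geq\theta^2\delta/2$. Property (L1) is clear. For (L2), let $R(T)$ be the value of $R_\ell$ that gives rise to $T$, and note that a vertex lies in a hyperedge over $g$ only if $g$ is on its list.
\end{proof}

\subsection{Two admissible distributions}

For a prime $p\geq3$ and $h\geq2$, the affine lines of $\mathbb F_p^h$ form a complete linear $p$-graph. Put $K=\lceil\log_2p\rceil$ and $\Delta=(3K+2)^2$.

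\begin{lemma}\label{lem:cubic}
For large $\nu$ there is a linear $p$-graph $\F_1$ on $\mathbb F_p^h\times[\nu]$, of linear density at least $1/(8p^2)$, in which every hyperedge lies over a line, and every bowtie lying over two distinct lines has at most $\Delta$ chords.
\end{lemma}
\begin{proof}
Fix a line $\ell$. Every other line meeting $\ell$ lies in a unique plane $\Pi\supset\ell$, and we define $R_\ell$ independently in each of these planes. Choose affine coordinates $(x,y)$ on $\Pi$ in which $\ell$ is $y=0$. The other lines of $\Pi$ through $(i,0)$ are $g(i,u)=\{x=i+uy\}$, where $u\in\mathbb F_p$.

Take independent uniform variables $\alpha_j,\beta_j\in\mathbb F_p$ for $j\geq0$ and $\xi_i\in[0,1)$ for $i\in\mathbb F_p$. Put $U_i=(c_i+\xi_i)/p$, where $c_i\in\{0,\dots,p-1\}$ represents $\alpha_0+\beta_0i+i^2$. The $U_i$ are pairwise independent and uniform on $[0,1)$, and at most two of them are at least $1-1/p$. Let $\Lambda$ be a Poisson variable of mean $1$, and let $n_i$ be the least $j$ with $U_i<\Pr(\Lambda\leq j)$. Then the $n_i$ are pairwise independent copies of $\Lambda$. As $\Pr(\Lambda>K)\leq1/(K+1)!\leq1/p$, at most two of them exceed $K$. We put into $R_\ell$ the lines
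$$g(i,\ \alpha_j+\beta_ji+i^3)\qquad(i\in\mathbb F_p,\ 1\leq j\leq n_i)\;.$$
For two fixed values of $i$, the slopes $\alpha_j+\beta_ji+i^3$ with $j\geq1$ are uniform, and are independent of each other and of the $n_i$. By Poisson splitting, the numbers of times that the $2p$ corresponding lines are selected are independent Poisson variables of mean $1/p$. So $R_\ell$ is $\theta$-admissible with $\theta=1-e^{-1/p}\geq1/(2p)$. Let $\F_1$ be given by Lemma~\ref{lem:lift}.

To count chords, view the lines of $\Pi$ as points of the dual projective plane, with $g(i,u)=(i:u:1)$ and $\ell=(0:1:0)$. The lines through a point of $\Pi$ form a dual line, which we call a pencil. The lines $g(i,\alpha+\beta i+i^3)$ lie on the cubic
$$\{(i:u:w)\;:\;uw^2=\alpha w^3+\beta iw^2+i^3\}\;.$$
This cubic is absolutely irreducible, since its equation has degree one in $u$ with coprime coefficients. Differentiating in $u$ shows that a singular point has $w=0$, and so equals $\ell$; and $\ell$ is indeed singular. Thus the part of $R_\ell$ in $\Pi$ is always covered by two pencils at points of $\ell$ and by $K$ irreducible cubics whose only singular point is $\ell$. This description does not depend on the coordinates.

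Let $\{T,T'\}$ be a bowtie over distinct lines $\ell,\ell'$, which meet at $P$ and span $\Pi$. A chord lies over a line $g\subset\Pi$ joining a point of $\ell\setminus\{P\}$ to a point of $\ell'\setminus\{P\}$. By linearity $g$ determines the chord, and by (L2) we have $g\in R(T)\cap R(T')$. Since $P\notin g$, we may discard the pencil at $P$ from the covers of $R(T)$ and $R(T')$. We are left with two curves of degree at most $3K+2$. They have no common component, as their pencils are at different points and their cubics have different singular points. By B\'ezout's theorem there are at most $\Delta$ choices for $g$.
\end{proof}

The second distribution is the hypergraph analogue of that of Shearer~\cite{Sh}. Its existence comes down to the positivity of the independence polynomial near zero, for which sharper results are known~\cite{GMPST}. We include a short proof. A set is \emph{independent} in a set system if it contains no member of the system.

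\begin{lemma}\label{lem:shearer}
Let $\J$ be a $3$-graph of maximum degree at most $d$, where $d\geq1$, and let $\theta=1/(6d)$. There is a random independent set $R$ such that $\Pr(I\subseteq R)=\theta^{|I|}$ for every independent set $I$.
\end{lemma}
\begin{proof}
Consider, more generally, finite set systems $\J$ of maximum degree at most $d$, the empty member being allowed. Let $\Phi(\J)=\sum_I(-\theta)^{|I|}$, summed over the independent sets. Let $\J/I$ be obtained by deleting the elements of $I$ from the ground set and from every member. Let $\J-v$ be obtained by deleting $v$ and all members containing it. We claim that
$$\Phi(\J)\geq0\quad\text{and}\quad\Phi(\J/\{v\})\leq3\Phi(\J)\ \text{ for every element }v\;.$$

We use induction on the size of the ground set, the empty case being trivial. The system $\J/\{v\}$ arises from $\J-v$ by adding at most $d$ sets, and the induction hypothesis applies to every intermediate system $\J'$. Adding a set $f$ to $\J'$ subtracts $(-\theta)^{|f|}\Phi(\J'/f)$ from $\Phi(\J')$. If $f$ is empty, the result is zero. Otherwise it is at most $(1+3\theta)\Phi(\J')$, since $0\leq\Phi(\J'/f)\leq3^{|f|}\Phi(\J')$ by induction. Hence $\Phi(\J/\{v\})\leq(1+3\theta)^d\Phi(\J-v)\leq2\Phi(\J-v)$, and
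$$\Phi(\J)=\Phi(\J-v)-\theta\Phi(\J/\{v\})\geq\tfrac23\Phi(\J-v)\;.$$
The claim follows from these two inequalities.

Returning to the given $3$-graph, define
$$\Pr(R=I):=\theta^{|I|}\Phi(\J/I)=\sum_{I'\supseteq I\text{ independent}}(-1)^{|I'\setminus I|}\theta^{|I'|}\;.$$
These numbers are non-negative, and vanish unless $I$ is independent. By M\"obius inversion, their sum over all supersets of an independent set $I$ is $\theta^{|I|}$. The case $I=\emptyset$ shows that they form a probability distribution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We first note that the hyperedges of a linear $(4r-5,4)$-configuration can be named $T,S_1,S_2,S_3$ so that
\begin{equation}\label{eq:shape}
S_1,S_2,S_3\text{ meet }T\text{ in three distinct vertices, and }S_1\text{ meets }S_2\text{ and }S_3.
\end{equation}
Indeed, the degrees in the configuration satisfy $\sum_v(d(v)-1)\geq5$, which by linearity excludes a vertex of degree $4$. If three hyperedges $S_1,S_2,S_3$ share a vertex, then the fourth must meet them in three distinct vertices. Otherwise at least five of the six pairs of hyperedges meet, all in different vertices, and we let $T$ and $S_1$ be two hyperedges that meet all the others.

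Suppose first that $r=p$ is prime, and let $\F_1$ be as in Lemma~\ref{lem:cubic}. For a hyperedge $\ell$ of $\F_1$ define a graph on $\F_1(\ell)$ by joining $g$ and $g'$ if $\{\ell,g,g'\}$ is a triangle and each of the bowties $\{\ell,g\}$, $\{\ell,g'\}$ has at most $\Delta$ chords. This graph has maximum degree at most $\Delta$. Let $\J_\ell$ be the $3$-graph on $\F_1(\ell)$ formed by the triples that are connected in this graph and meet $\ell$ in three distinct vertices. Its maximum degree is at most $2\Delta^2$, so Lemma~\ref{lem:shearer} provides a random independent set $R_\ell$, with $\theta=1/(12\Delta^2)$. All subsets of $\F_1(\ell,P)\cup\F_1(\ell,P')$ are independent in $\J_\ell$, so $R_\ell$ is $\theta$-admissible. Lemma~\ref{lem:lift} now gives a linear $p$-graph $\F_2$ over $\F_1$, whose number $n$ of vertices is as large as we wish, and whose linear density is at least
$$\frac1{2(12\Delta^2)^2}\cdot\frac1{8p^2}\geq\frac{a'}{p^2\log^8p}$$
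for an absolute constant $a'>0$.

Composing the two projections, each hyperedge of $\F_2$ lies over a line of $\mathbb F_p^h$. We claim that if $T,S_1,S_2,S_3\in\F_2$ satisfy~\eqref{eq:shape}, then some $S_i$ lies over the same line as $T$. Suppose not, and let $\ell,g_1,g_2,g_3$ be their images in $\F_1$. The $g_i$ differ from $\ell$ and meet it in three distinct vertices, and $\{\ell,g_1,g_2\}$ and $\{\ell,g_1,g_3\}$ are triangles. By Lemma~\ref{lem:cubic}, each $\{\ell,g_i\}$ has at most $\Delta$ chords. So $\{g_1,g_2,g_3\}\in\J_\ell$. But by (L2) this triple lies in the independent set $R(T)$, a contradiction.

Each point of $\mathbb F_p^h$ has $n/p^h$ vertices of $\F_2$ over it, so by linearity a vertex lies in at most $n/p^h$ hyperedges over a given line. There are thus at most $n^2\cdot p\cdot n/p^h$ ordered pairs $(T,S)$ of intersecting hyperedges over a common line. Each of them extends in at most $3p^4$ ways to a quadruple satisfying~\eqref{eq:shape} with $S\in\{S_1,S_2,S_3\}$, because the two missing hyperedges can be added one after the other as chords of bowties already present. Hence $\F_2$ has at most $3p^{5-h}n^3$ distinct $(4p-5,4)$-configurations, which is less than $\gamma n^3$ if $h$ was chosen large enough.

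For general $r$, take a prime $p$ with $r\leq p\leq2r$, and replace every hyperedge of $\F_2$ by one of its $r$-subsets. This gives a linear $r$-graph, and multiplies the linear density by $\binom r2/\binom p2\geq1/5$. Four new hyperedges on at most $4r-5$ vertices come from four old ones on at most $4p-5$ vertices, so the number of configurations does not increase. \qed

\end{document}
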